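\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\boldsymbol{\Delta}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title[Largest eigenvalues of random Laplacian matrices]
{An elementary proof of the Ding--Jiang theorem on the largest
eigenvalues of random Laplacian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Laplacian matrix of a graph on $n$ vertices whose edge
weights are independent, with mean zero and variance one. We give a short
proof of the following results of Ding and Jiang:

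(i) the largest eigenvalue and the spectral norm, divided by
$\sqrt{n\log n}$, tend to $\sqrt2$ in probability;

(ii) if matrices of different sizes are independent, then the set of limit
points of either ratio is almost surely $[\sqrt2,2]$.

The deepest result quoted is the central limit theorem. Bounded fourth
moments suffice for (i), and bounded sixth moments for (ii). Both exponents
are smaller than in the original statement, and neither can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

The diagonal entries of a random Laplacian matrix are sums of many edge
weights, and they determine the size of its extreme eigenvalues. Bryc, Dembo
and Jiang \cite{BDJ} showed this for matrices built from a single infinite
i.i.d.\ array with mean zero, variance one and finite fourth moment: the
spectral norm is almost surely asymptotic to $\sqrt{2n\log n}$. Ding and
Jiang \cite{DJ} allowed the weights to depend on $n$ and to have different
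laws. They found that the limit persists in probability, but that for
independent matrices a whole interval of limit points appears. This note
gives a simpler proof of that result, Theorem~1 of \cite{DJ}. The other
theorems of that paper are not treated here.

For $n\ge2$, let $\bA_n=(\xi_{ij}^{(n)})$ be a real symmetric $n\times n$
random matrix with zero diagonal. We usually drop the superscript. The
associated Laplacian matrix is
\begin{equation}\label{lap}
\Lap_n=\operatorname{diag}(S_1,\dots,S_n)-\bA_n,
\qquad S_i=\sum_{j\ne i}\xi_{ij}.
\end{equation}
We write $\lambda_{\max}$ for the largest eigenvalue and $\|\cdot\|$ for the
spectral norm of a matrix or the Euclidean norm of a vector. Throughout,
$a_n=\sqrt{n\log n}$. All the matrices live on one probability space. For
each $n$, the variables $\{\xi_{ij};\,1\le i<j\le n\}$ are always assumed
independent, and their laws may differ. The moment condition is
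\begin{equation}\label{cond}
E\xi_{ij}^{(n)}=0,\qquad E\bigl(\xi_{ij}^{(n)}\bigr)^2=1,\qquad
K_p:=\sup_{n\ge2}\,\max_{i<j}E\bigl|\xi_{ij}^{(n)}\bigr|^p<\infty .
\end{equation}

\begin{theorem}\label{main}
Let $\{Z_n\}$ be either of the sequences $\{\lambda_{\max}(\Lap_n)/a_n\}$
and $\{\|\Lap_n\|/a_n\}$.
\begin{enumerate}
\item[(a)] If \eqref{cond} holds with $p=4$, then $Z_n\to\sqrt2$ in
probability.
\item[(b)] If \eqref{cond} holds with $p=6$ and $\Lap_2,\Lap_3,\dots$ are
independent, then, almost surely,
\[
\liminf_{n\to\infty}Z_n=\sqrt2,\qquad \limsup_{n\to\infty}Z_n=2,
\]
and every point of $[\sqrt2,2]$ is a limit point of $\{Z_n\}$.
\end{enumerate}
\end{theorem}

This contains all three parts of \cite[Theorem 1]{DJ}, where \eqref{cond} is
assumed for some $p>6$.

\begin{remark}
The exponents $4$ and $6$ are optimal. Let all the weights be i.i.d.\ and
symmetric, with variance one and $P(|\xi_{ij}|>y)\sim cy^{-q}$ for some
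$q>2$, so that \eqref{cond} holds for every $p<q$. Since
$\|\Lap_n\|\ge\max_{i<j}|\xi_{ij}|$ and $\pm\Lap_n$ have the same law,
\[
P(Z_n>3)\ge\tfrac12P\Bigl(\max_{i<j}|\xi_{ij}|>3a_n\Bigr)
\ge c'\min\{1,n^2a_n^{-q}\}
\]
with $c'>0$. For $q<4$ this does not tend to zero, so the conclusion of (a)
fails. For $q<6$ it is not summable, so the conclusion of (b) fails by the
second Borel--Cantelli lemma.
\end{remark}

Two facts lie behind the theorem: $\|\bA_n\|$ is negligible compared with
$a_n$, and the sums $S_i$ have Gaussian tails on the scale $a_n$. In
\cite{BDJ,DJ} each is deduced from a substantial theorem. The first comes
from the Bai--Yin law $\|\bA_n\|/\sqrt n\to2$ \cite{Bai,BY}, which is proved
by counting closed walks of growing length. The second comes from
Sakhanenko's strong approximation by Gaussian sums.

Later work has different aims and also uses strong tools. Chatterjee and
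Hazra \cite{CH} treat variance profiles, again by strong approximation.
Campbell, Luh and O'Rourke \cite{CLO1,CLO2} obtain Gumbel fluctuations for
Gaussian and for i.i.d.\ sub-Gaussian weights by resolvent methods. For
bounded weights, Bandeira \cite{Ban} compares $\lambda_{\max}(\Lap_n)$ with
$\max_iS_i$ by means of the sharp norm estimate of \cite{BvH}. He points out
that general matrix concentration inequalities bound the norm of a Wigner
matrix only by $O(a_n)$, which just fails to suffice.

Our main observation is that this obstacle disappears if one sums over rows
instead of entries. The upper triangular half $\bB$ of $\bA_n$ has
independent rows, and adding them one at a time gives
\begin{equation}\label{idea}
E\tr\exp(t\bB^T\bB/n)=O(n)\qquad\text{for every fixed }t>0.
\end{equation}
Since $t$ is arbitrary, Markov's inequality yields $\|\bA_n\|=o(a_n)$, and
no walks have to be counted. Strong approximation is not needed either. Only
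the exponent of $n$ in the tail of $S_i$ matters, and Markov's inequality
and the central limit theorem determine it. All the assertions of
Theorem~\ref{main} then follow from one pair of tail bounds.

The individual devices are known. The iteration behind \eqref{idea} is that
of Ahlswede and Winter \cite{AW}. Bounds of this kind for sums of independent
rank-one matrices go back to Rudelson \cite{Rud}; see also Oliveira
\cite{Oli} and the matrix Chernoff inequality in \cite{Tro}. Deriving a tail
lower bound from the central limit theorem on blocks is a device from de
Acosta's proof of the law of the iterated logarithm \cite{dA}. That large
entries rarely share a row is familiar from heavy-tailed matrices
\cite{Sos}. From \cite{BDJ,DJ} we keep the comparison with the diagonal and
the removal of a small corner to make row sums independent, and from
\cite{DJ} the use of the second Borel--Cantelli lemma.

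Section~\ref{proofs} proves the theorem. Two classical auxiliary results are
proved in the Appendix, in the forms that we need.

\section{Proofs}\label{proofs}

A truncation will let us replace \eqref{cond} by the bounds
\begin{equation}\label{bdd}
E\xi_{ij}=0,\qquad 1-\delta_n\le E\xi_{ij}^2\le1,\qquad
E\xi_{ij}^4\le K,\qquad |\xi_{ij}|\le2n^{2/5}
\end{equation}
for $i<j$, where $K$ is a constant and $\delta_n\to0$.

\begin{lemma}\label{norm}
Under \eqref{bdd}, $P(\|\bA_n\|>\eps a_n)=O(n^{-2})$ for every $\eps>0$.
\end{lemma}

We first deduce the theorem and then return to the lemma.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: truncation.} Call $\xi_{ij}$ \emph{large} if
$|\xi_{ij}|>n^{2/5}$. Put
\[
\zeta_{ij}=\xi_{ij}I(|\xi_{ij}|>n^{2/5}),\qquad
\tilde\xi_{ij}=\xi_{ij}-\zeta_{ij}+E\zeta_{ij}.
\]
Then $|E\zeta_{ij}|\le K_4n^{-6/5}$, $E\zeta_{ij}^2\le K_4n^{-4/5}$ and
$E\tilde\xi_{ij}^2=1-E\zeta_{ij}^2-(E\zeta_{ij})^2$. Hence the
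$\tilde\xi_{ij}$ satisfy \eqref{bdd} with $K=16K_4$. Let $\tilde\Lap_n$ be
their Laplacian matrix.

The norm of a symmetric matrix is at most its largest absolute row sum.
Therefore $\|\Lap_n-\tilde\Lap_n\|\le2\eps a_n+2K_4n^{-1/5}$, unless some
$|\xi_{ij}|$ exceeds $\eps a_n$ or some row of $\bA_n$ has two large
entries. By Markov's inequality and independence, these exceptions have
probability at most
\[
n^2K_p(\eps a_n)^{-p}+n^3K_p^2n^{-4p/5}.
\]
This is $O((\log n)^{-2})$ for $p=4$. For $p=6$ it is
$O(n^{-1}(\log n)^{-3})$, which is summable. So
$\|\Lap_n-\tilde\Lap_n\|/a_n\to0$, in probability in case (a) and almost
surely in case (b). This ratio bounds the change in $Z_n$ when $\Lap_n$ is
replaced by $\tilde\Lap_n$. The replacement also preserves independence in
$n$, because $\tilde\Lap_n$ is a function of $\Lap_n$. From now on we assume
\eqref{bdd} in place of \eqref{cond}.

\smallskip
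\emph{Step 2: two tail bounds.} We claim that, for fixed $x>0$ and $\eps>0$,
\begin{align}
P(Z_n>x+\eps)&\le n^{1-x^2/2+o(1)}+O(n^{-2}),\label{up}\\
P(Z_n\le x-\eps)&\le\exp\bigl(-n^{1-x^2/2+o(1)}\bigr)+O(n^{-2}).\label{low}
\end{align}
By \eqref{lap},
\begin{equation}\label{sandwich}
\max_iS_i\le\lambda_{\max}(\Lap_n)\le\|\Lap_n\|\le\max_i|S_i|+\|\bA_n\|.
\end{equation}
Lemma~\ref{tail}(i) in the Appendix gives $P(\pm S_i>xa_n)=n^{-x^2/2+o(1)}$
uniformly in $i$. A union bound and Lemma~\ref{norm} prove \eqref{up}.

For \eqref{low}, let $m=\lfloor n/\log n\rfloor$ and
$U_i=\sum_{j>m}\xi_{ij}$ for $i\le m$. These sums have no term in common, so
they are independent. By \eqref{sandwich},
\[
P(Z_n\le x-\eps)\le\prod_{i\le m}\bigl(1-P(U_i>xa_n)\bigr)
+\sum_{i\le m}P(U_i-S_i>\eps a_n).
\]
By Lemma~\ref{tail}(i), the product is at most $\exp(-mn^{-x^2/2+o(1)})$,
and $m=n^{1+o(1)}$. Each $U_i-S_i$ has only $m-1=o(n)$ terms, so the last
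sum is $O(n^{-2})$ by Lemma~\ref{tail}(ii). This proves \eqref{low}.

\smallskip
\emph{Step 3: conclusion.} The right side of \eqref{low} is summable if
$x<\sqrt2$. The right side of \eqref{up} tends to zero if $x>\sqrt2$, and is
summable if $x>2$. This proves (a) and, by the Borel--Cantelli lemma,
\begin{equation}\label{range}
\sqrt2\le\liminf_{n\to\infty}Z_n\le\limsup_{n\to\infty}Z_n\le2
\qquad\text{a.s.}
\end{equation}
Now let $\sqrt2<x<2$, so that $-1<1-x^2/2<0$. Use \eqref{low}, the
inequality $1-e^{-y}\ge y/2$ on $[0,1]$, and \eqref{up} with $x+\eps$ in
place of $x$. For large $n$,
\[
P(x-\eps<Z_n\le x+2\eps)
\ge n^{1-x^2/2+o(1)}-n^{1-(x+\eps)^2/2+o(1)}-O(n^{-2})\ge\frac1n .
\]
In case (b) these events are independent, so almost surely infinitely many
of them occur. This holds simultaneously for all rational
$x\in(\sqrt2,2)$ and rational $\eps>0$. The set of limit points of $\{Z_n\}$
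is closed, so it almost surely contains $[\sqrt2,2]$. Together with
\eqref{range}, this proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{norm}]
Write $\bA_n=\bB+\bB^T$ with $\bB$ strictly upper triangular. The rows
$r_1^T,\dots,r_n^T$ of $\bB$ are independent. Fix $t>0$ and put
\[
\bV_i=\frac tn\,r_ir_i^T,\qquad \bM_0=0,\qquad \bM_i=\bM_{i-1}+\bV_i,
\]
so that $\bM_n=t\bB^T\bB/n$.

Let $u\in\mathbb R^n$ be a unit vector, and take $n$ so large that
$8tn^{-1/5}\le1$. Then $2t\xi_{ij}^2/n\le1$. By \eqref{bdd}, independence
and the inequality $e^y\le1+2y$ on $[0,1]$,
\[
Ee^{2t\|r_i\|^2/n}\le(1+4t/n)^n\le e^{4t},\qquad
E(u^Tr_i)^4\le K\sum_ju_j^4+3\Bigl(\sum_ju_j^2\Bigr)^2\le K+3 .
\]
The only possible nonzero eigenvalue of $\bV_i$ is $s=t\|r_i\|^2/n$, and
$e^s\le1+se^s$. Hence, by the Cauchy--Schwarz inequality,
\[
u^T\bigl(Ee^{\bV_i}\bigr)u
\le1+\frac tn\,E\Bigl[e^{t\|r_i\|^2/n}(u^Tr_i)^2\Bigr]\le1+\frac{C_t}n,
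\qquad C_t:=te^{2t}\sqrt{K+3}.
\]
The matrix $e^{\bM_{i-1}}$ is positive definite and independent of $\bV_i$.
Thus Lemma~\ref{gt} gives
\[
E\tr e^{\bM_i}\le\tr\bigl(Ee^{\bM_{i-1}}\,Ee^{\bV_i}\bigr)
\le\Bigl(1+\frac{C_t}n\Bigr)E\tr e^{\bM_{i-1}} .
\]
Starting from $\tr e^{\bM_0}=n$, we obtain
$Ee^{t\|\bB\|^2/n}\le E\tr e^{\bM_n}\le ne^{C_t}$, which is \eqref{idea}.
Since $\|\bA_n\|\le2\|\bB\|$, Markov's inequality yields
\[
P(\|\bA_n\|>\eps a_n)\le e^{C_t}\,n^{1-t\eps^2/4}.
\]
Take $t=12/\eps^2$.
\end{proof}

\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

The first lemma is a moderate deviation estimate. Its lower bound is proved
by blocking, as in \cite{dA}.

\begin{lemma}\label{tail}
For each $n$, let $S$ be a sum of $N=N_n$ independent random variables, each
obeying the bounds \eqref{bdd}. Fix $x>0$.
\begin{enumerate}
\item[(i)] If $N/n\to1$, then $P(S>xa_n)=n^{-x^2/2+o(1)}$.
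\item[(ii)] If $N/n\to0$, then $P(S>xa_n)=O(n^{-3})$.
\end{enumerate}
\end{lemma}

The lemma applies equally to $-S$. If finitely many such sums are given for
each $n$, the estimates hold uniformly over them, since we may choose the
worst one for each $n$.

\begin{proof}
Let $c=\lim N/n$. Fix $t>0$ and put $\theta=ta_n/n$, so that
$\theta n^{2/5}\to0$. Since $e^y\le1+y+\frac12y^2e^{|y|}$, every summand $X$
satisfies $Ee^{\theta X}\le\exp(\frac12\theta^2e^{2\theta n^{2/5}})$.
Therefore
\[
P(S>xa_n)\le e^{-\theta xa_n}Ee^{\theta S}\le n^{-tx+ct^2/2+o(1)}.
\]
The choice $t=4/x$ gives (ii), and $t=x$ gives the upper bound in (i).

For the lower bound, fix $L>0$. Split the summands into
$k=\lfloor L^{-2}\log n\rfloor$ blocks whose sizes differ by at most one. If
every block sum exceeds
\[
xa_n/k=(xL+o(1))\sqrt{n/k},
\]
then $S>xa_n$. Each block sum has variance $(1+o(1))n/k$, and its terms are
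bounded by $2n^{2/5}=o(\sqrt{n/k})$. Apply Lindeberg's central limit theorem
to the block least likely to exceed $xa_n/k$. The probability that it does
so tends to
\[
q_L=\frac1{\sqrt{2\pi}}\int_{xL}^\infty e^{-y^2/2}\,dy
\ge\frac1{\sqrt{2\pi}}\,e^{-(xL+1)^2/2}.
\]
The blocks are independent, so $P(S>xa_n)\ge(q_L+o(1))^k$. Hence
\[
\liminf_{n\to\infty}\frac{\log P(S>xa_n)}{\log n}
\ge-\frac{(xL+1)^2+\log(2\pi)}{2L^2}.
\]
The right side tends to $-x^2/2$ as $L\to\infty$.
\end{proof}

The second lemma is a special case of the Golden--Thompson inequality
\cite{Gol,Tho}. In this case it reduces to Jensen's inequality.

\begin{lemma}\label{gt}
Let $\bM$ be a real symmetric nonnegative definite matrix, and let
$\bV=suu^T$ with $s\ge0$ and $\|u\|=1$. Then
$\tr e^{\bM+\bV}\le\tr(e^{\bM}e^{\bV})$.
\end{lemma}

\begin{proof}
By the spectral theorem, there is a random variable $Y\ge0$ with
$u^T\bM^du=EY^d$ for all integers $d\ge0$. Consider a product, in any order,
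of $l\ge1$ factors $\bV$ and $d$ factors $\bM$. For some integers $d_j\ge0$
with sum $d$, its trace is
\[
\tr(\bV\bM^{d_1}\cdots\bV\bM^{d_l})=s^l\prod_{j=1}^lEY^{d_j}
\le s^lEY^d=\tr(\bM^d\bV^l).
\]
Here we used $EY^{d_j}\le(EY^d)^{d_j/d}$ when $d\ge1$. When $d=0$ or $l=0$,
the trace of the product equals $\tr(\bM^d\bV^l)$. Expanding the power gives
\[
\tr(\bM+\bV)^k\le\sum_{l=0}^k\binom kl\tr(\bM^{k-l}\bV^l).
\]
Divide by $k!$ and sum over $k\ge0$.
\end{proof}

\end{document}
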